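\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\Xc}{\mathscr{X}}
\newcommand{\Yc}{\mathscr{Y}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\Lh}{\widehat{\mathscr{L}}}
\newcommand{\oh}{\widehat{\omega}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\trd}{\mathrm{trd}}
\newcommand{\nrd}{\mathrm{nrd}}
\DeclareMathOperator*{\av}{av}

\begin{document}

\title{The Faltings height of Jacobians of Shimura curves}
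\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the stable Faltings height of the Jacobian of a compact Shimura curve of squarefree level. For a curve over $\Q$ of genus $g$, discriminant $D$ and level $M$, the height is asymptotic to $\frac13 g\log(DM)$. We also find the terms of order $g$, and our error term saves a power of $g$. The answer is a logarithmic derivative at $s=-1$ of the zeta function whose value there gives the area of the curve. The same formula holds uniformly over totally real fields of any fixed degree, provided that the quaternion algebra is unramified above a few small primes. In the absence of torsion we obtain an exact formula over every totally real field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The genus of a Shimura curve is governed by the value of a zeta function at $s=-1$. In this paper we show that the Faltings height of its Jacobian is governed by the derivative of the same function at the same point. We first recall the question, then we state our results and describe their proofs.

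\subsection{The problem}
Let $h(A)$ be the stable Faltings height of an abelian variety $A$ over a number field, normalized as in Section \ref{SecNotation}. For the modular curve $X_0(N)$ of genus $g$, with $N$ squarefree and prime to $6$, Ullmo \cite{Ullmo} bounded $h(J_0(N))$ from above, and Jorgenson and Kramer \cite[Theorem 6.2]{JK} proved
$$
h(J_0(N))=\frac{g}{3}\log N+o(g\log N).
$$
Their proof rests on work of Abbes--Ullmo \cite{AU} and Michel--Ullmo \cite{MU}, which uses the cusps through Eisenstein series, the Rankin--Selberg method and the Manin--Drinfeld theorem.

The Shimura curves attached to division algebras have no cusps. For these curves, Prasanna \cite{Prasanna} and Freixas i Montplet \cite{Freixas} obtained formulas for heights and related invariants up to unknown contributions from a finite set of primes. Such formulas do not determine the size of the height, and its asymptotic behaviour has been an open question (cf.\ \cite[\S1.6]{Pasten}).

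\subsection{Results over $\Q$}
We answer the question for every squarefree level.

\begin{theorem}[The rational case]\label{ThmQ}
There is an absolute constant $\eta>0$ with the following property. Let $D>1$ be the discriminant of an indefinite quaternion algebra over $\Q$ and let $M$ be squarefree and prime to $D$. If $X_0^D(M)$ has genus $g\ge1$, then its Jacobian satisfies
$$
h(J_0^D(M))=\frac g3\Bigg(\log (DM)+\sum_{p|D}\frac{\log p}{p-1}-\sum_{p|M}\frac{\log p}{p+1}\Bigg)-\kappa g+O(g^{1-\eta}),
$$
where $\kappa=\frac13\frac{\zeta'}{\zeta}(-1)+\frac12\log(2\pi)=1.5806\ldots$ and the implicit constant is absolute.
\end{theorem}

\subsection{Totally real fields}
Let $F$ be a totally real field of degree $n$ and discriminant $d_F$. Let $B$ be a quaternion division algebra over $F$ which is split at exactly one real place, let $\Df$ be its discriminant, and let $\Mf$ be a squarefree ideal prime to $\Df$. We write $g$ and $J$ for the genus and the Jacobian of a geometric component of the Shimura curve $X_0^\Df(\Mf)$. The components are Galois conjugate, so $g$ and $h(J)$ do not depend on this choice. Put $N=\Norm(\Df\Mf)$ and
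$$
Z(s)=\zeta_F(s)\prod_{\pf|\Df}\left(1-\Norm\pf^{-s}\right)\prod_{\pf|\Mf}\left(1+\Norm\pf^{-s}\right).
$$
To control the elliptic points we assume
\begin{equation}\tag{H}\label{Hyp}
F=\Q,\quad\mbox{or every prime dividing $\Df$ has residue characteristic greater than $2n+1$.}
\end{equation}

\begin{theorem}[Asymptotic formula; cf.\ Section \ref{SecProofs}]\label{ThmMain}
For each $n\ge1$ there is $\eta>0$ such that, for all $F,\Df,\Mf$ as above with $[F:\Q]=n$, $g\ge1$ and \eqref{Hyp}, we have
$$
h(J)=-\frac{g}{3n}\cdot\frac{Z'}{Z}(-1)-\frac g2\log(2\pi)+O_n(g^{1-\eta}).
$$
\end{theorem}

Theorem \ref{ThmQ} is the case $n=1$. For $n>1$ the field is allowed to vary, and its discriminant enters with the same coefficient as the level.

\begin{corollary}\label{CoroMain}
Under the same assumptions,
$$
h(J)=\frac{g}{3n}\log(d_FN)+O_n\big(g\log\log(3N)\big).
$$
\end{corollary}

When no torsion is present there is no error term. We call such curves \emph{neat}; the definition is in Paragraph \ref{SubLocal}. For instance, $X_0^D(M)$ is neat whenever $D$ has two prime factors congruent to $1$ modulo $12$.

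\begin{theorem}[Exact formula; cf.\ Section \ref{SecProofs}]\label{ThmExact}
If $X_0^\Df(\Mf)$ is neat then, without assuming \eqref{Hyp},
$$
h(J)=-\frac{g-1}{3n}\cdot\frac{Z'}{Z}(-1)-\frac{g-1}{2}\log(2\pi)-\frac12\av_\sigma\log\frac{S_\sigma'(1)}{g-1}.
$$
The average is over the conjugate Riemann surfaces $X_\sigma$, and $S_\sigma$ is the Selberg zeta function of $X_\sigma$.
\end{theorem}

We do not treat levels that are not squarefree, and Theorem \ref{ThmMain} is not uniform in $n$. Hypothesis \eqref{Hyp} is empty over $\Q$. It is used only in Lemmas \ref{LemmaRH} and \ref{LemmaCM}.

\subsection{The method}
Deligne's Riemann--Roch theorem expresses $12h(J)$ by three quantities: the self-intersection of the dualizing sheaf, the number of nodes of a semi-stable model, and the determinant of a Laplacian. It is valid for any smooth metric. We use the hyperbolic metric, smoothed near the elliptic points, so that no Arakelov Green function has to be estimated.

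For the first quantity we rely on Yuan's formula \cite{YuanHeights} for the self-intersection of the Hodge bundle at maximal level. Its local terms, added to the number of nodes, turn out to be the logarithmic derivatives of the extra factors of $Z(s)$ (Section \ref{SecFinite}). The Hodge bundle differs from the dualizing sheaf by a divisor supported at the elliptic points. These points can meet each other in the special fibres, possibly with wild ramification. We avoid computing such intersections: the Hodge index theorem bounds their effect on one side, and adjunction on the other, in terms of heights of CM points alone (Section \ref{SecElliptic}). The determinant is evaluated by comparison with the hyperbolic plane (Section \ref{SecDet}).

\subsection{Other references}
Riemann--Roch with the hyperbolic metric was applied to Shimura curves by Freixas i Montplet \cite{Freixas}, whose work is the closest to Theorem \ref{ThmExact}. Yuan's formula extends results of Bost and K\"uhn \cite{Kuhn} for modular curves and of Kudla--Rapoport--Yang \cite{KRY} over $\Q$. Andreasson and Berman \cite{AB} studied it for some curves of genus $0$. The heat kernel argument of Section \ref{SecDet} is a standard one in the approximation of $L^2$-invariants \cite{BV,Seven}, and Naud \cite{Naud} used it for random surfaces. Counting short geodesics by class numbers, as we do in Section \ref{SecCounting}, is also well known; see \cite{Fraczyk} for much deeper results of this kind.

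\section{General notation}\label{SecNotation}

Implicit constants, and the positive constants $c,C$, depend only on $n$ and on $\epsilon>0$ when it appears. They may change from line to line. When a prime $\pf$ of $F$ is under discussion we write $q=\Norm\pf$. The class number of a number field $K$ is $h_K$.

The Faltings height of an abelian variety $A$ of dimension $g$ is defined with the norm $\|\alpha\|^2=(2\pi)^{-g}\left|\int_{A(\C)}\alpha\wedge\bar\alpha\right|$ on forms of top degree. Heights and arithmetic intersection numbers on a model over $O_K$ are always divided by $[K:\Q]$. Tensor products of line bundles are written additively.

Let $X=X_0^\Df(\Mf)$. This is the Shimura curve of level $U=\widehat{O}^\times$, where $O\subseteq B$ is an Eichler order of level $\Mf$. Its field of constants is the narrow Hilbert class field $H$ of $F$, and we regard $X$ as a geometrically connected curve over $H$. The symbol $\av_\sigma$ denotes the average over the embeddings $\sigma:H\to\C$. We have $X_\sigma=\Gamma_\sigma\backslash\hf$, where $\Gamma_\sigma$ is the group of units of totally positive norm, modulo $O_F^\times$, of an Eichler order of level $\Mf$ in the algebra of discriminant $\Df$ whose only split real place is $\sigma|_F$.

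Let $Q_1,\ldots,Q_r$ be the elliptic points of $X$, let $e_i$ be their orders, and put $a_i=1-1/e_i$. Each $X_\sigma$ has hyperbolic area $2\pi V$, where by Shimizu's formula \cite[Ch.~39]{Voight}
\begin{equation}\label{EqVolume}
V=2g-2+\sum_{i=1}^r a_i\asymp d_F^{3/2}\prod_{\pf|\Df}(q-1)\prod_{\pf|\Mf}(q+1).
\end{equation}
Hence $d_F^{1/2}\ll V^{1/3}$ and $N\ll V^{1+\epsilon}$. For a given $n$ only finitely many curves have bounded $V$, so in asymptotic statements we may assume that $V$ is large.

The functional equation of $\zeta_F$ gives
\begin{equation}\label{EqFE}
-\frac{\zeta_F'}{\zeta_F}(-1)=\log d_F+\frac{\zeta_F'}{\zeta_F}(2)+n\big(1-\gamma_0-\log(2\pi)\big)=\log d_F+O(1),
\end{equation}
where $\gamma_0$ is Euler's constant. From the definition of $Z(s)$ we get
\begin{equation}\label{EqZ}
-\frac{Z'}{Z}(-1)=-\frac{\zeta_F'}{\zeta_F}(-1)+\sum_{\pf|\Df}\frac{q\log q}{q-1}+\sum_{\pf|\Mf}\frac{q\log q}{q+1}.
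\end{equation}

\section{Counting units of quaternion orders}\label{SecCounting}

\subsection{Torsion and short geodesics}
For a unit $\gamma$ of a quaternion order over $O_F$ we write $t(\gamma)=\trd(\gamma)^2/\nrd(\gamma)$. This is an element of $O_F$ which depends only on $\gamma$ modulo $O_F^\times$.

\begin{lemma}\label{LemmaTorsion}
Let $u\notin F$ be a unit of a quaternion order such that $F(u)$ is a CM field. Then $u$ has order $O(1)$ modulo $O_F^\times$. The discriminant of $O_F[u]$ has norm $O(1)$, and its prime factors have residue characteristic at most $2n+1$.
\end{lemma}
\begin{proof}
All conjugates of the unit $\xi=u/\bar u$ have absolute value $1$, so $\xi\ne1$ is a root of unity. Its order $e$ is the order of $u$ modulo $O_F^\times$, and $\varphi(e)\le2n$. The discriminant $(u-\bar u)^2$ is a unit multiple of $(1-\xi)^2$, which divides $e^2$.
\end{proof}

In particular $e_i\ll1$. Also, if $O'$ is an order of a totally definite algebra then $O'^\times/O_F^\times$ is a finite subgroup of $SO(3)$ of bounded exponent, so it has order $O(1)$.

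The first assertion of the next lemma is the usual argument with Salem numbers (cf.\ \cite[\S8.2]{Pasten}).

\begin{lemma}\label{LemmaThick}
There is $0<\rho\le1$, depending only on $n$, such that the hyperbolic elements of $\Gamma_\sigma$ have translation length at least $\rho$, and distinct elliptic fixed points in $\hf$ are at distance at least $\rho$.
\end{lemma}
\begin{proof}
If $\gamma$ has translation length $0<\ell\le1$, one conjugate of $t(\gamma)$ is $4\cosh^2(\ell/2)$ and the others lie in $[0,4]$. Only finitely many algebraic integers of degree at most $n$ are of this type, so $\ell\gg1$. The commutator of two non-trivial rotations whose centres are at distance $d>0$ is hyperbolic, and it moves either centre by at most $4d$. Thus $d\gg1$ as well.
\end{proof}

\subsection{The counting result}

\begin{proposition}\label{PropCount}
Let $B'$ be a quaternion division algebra over $F$, and let $O'\subseteq B'$ be an Eichler order of reduced discriminant $\Df\Mf$. Let $O_1,\ldots,O_k$ be the left orders of a set of representatives of its right ideal classes. For $L\ge1$, the total number of non-trivial conjugacy classes in the groups $O_j^\times/O_F^\times$ such that every conjugate of $t(\gamma)$ has absolute value at most $e^L$ is
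$$
\ll h_F\,e^{CL}\,V^{1/3+\epsilon}.
$$
\end{proposition}
\begin{proof}
Scaling $\gamma$, we may assume that $\nrd(\gamma)$ lies in a fixed set of $2^n$ representatives of the units modulo squares. There are $\ll e^{CL}$ possibilities for the algebraic integer $t(\gamma)$, hence also for the characteristic polynomial of $\gamma$. The discriminant of this polynomial has norm $|\Norm(t(\gamma)-4)|\ll e^{CL}$. So there are $\ll e^{CL}$ orders $S\supseteq O_F[\gamma]$ in the field $E=F(\gamma)$.

Each conjugacy class comes from an optimal embedding of one of these orders. By Eichler's formula \cite[Ch.~30]{Voight}, the number of optimal embeddings of $S$ in $O_j$ up to conjugation by $O_j^\times$, summed over $j$, is the class number $h_S$ times a product of local factors. Since $\Df\Mf$ is squarefree, these factors are at most $2$ at the primes dividing $\Df\Mf$, and they are $1$ elsewhere. Their product is $\ll V^\epsilon$.

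If $\ff$ is the conductor of $S$ then $h_S\le h_E\Norm\ff^2\ll h_Ee^{CL}$. Let $\chi$ be the quadratic character of $E/F$. The regulator of $E$ is $\gg$ that of $F$ by \cite{FS}. Moreover $d_E\ll d_F^2e^{CL}$ and $L(1,\chi)\ll d_E^\epsilon$. The class number formula now gives
$$
h_E/h_F\ll (d_E/d_F)^{1/2}L(1,\chi)\ll e^{CL}d_F^{1/2+\epsilon},
$$
and the result follows from \eqref{EqVolume}.
\end{proof}

Take $B'=B$. By strong approximation each ideal class gives at most two components of the complex Shimura curve, and the Fuchsian group of such a component has index at most $2$ in $O_j^\times/O_F^\times$. There are at least $h_F$ components. Thus the bound of Proposition \ref{PropCount}, without the factor $h_F$, holds on average over the components. The same is true at every real place of $F$, so it holds for the groups $\Gamma_\sigma$ on average over $\sigma$. In particular,
\begin{equation}\label{EqElliptic}
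r\ll V^{1/3+\epsilon}\qquad\mbox{and}\qquad V=2g+O(V^{1/3+\epsilon}).
\end{equation}

\section{Preliminaries on integral models}\label{SecModels}

\subsection{Local models}\label{SubLocal}
Fix a prime $\pf$ of $F$. Let $U'=U_\pf U'^{\pf}$ be a normal open subgroup of $U$ with $U'^\pf$ sufficiently small, and let $X'$ be the corresponding Shimura curve over $F$. Then $X=X'/G$, where $G=U/U'O_F^\times$. The action is generically free, and $X'\to X$ ramifies exactly above the points $Q_i$, with index $e_i$.

Let $\Xc'$ be the minimal regular model of $X'$ at $\pf$. It is semi-stable, the group $G$ acts on it, and shrinking $U'^\pf$ gives \'etale covers of it. Its geometric special fibre is as follows \cite{Carayol,BZ,Varshavsky,Jarvis}.

\begin{itemize}
\item[(i)] If $\pf\nmid\Df\Mf$ it is smooth.
\item[(ii)] If $\pf|\Df$ it is a union of projective lines, each containing $q+1$ nodes.
\item[(iii)] If $\pf|\Mf$, let $\Xc''$ be the smooth model obtained by making the level maximal at $\pf$. The map $\Xc'\to\Xc''$ is finite of degree $q+1$. The special fibre of $\Xc'$ consists of two copies $C_0,C_1$ of that of $\Xc''$, crossing at the supersingular points. The map is an isomorphism on $C_0$, and it is purely inseparable of degree $q$ on $C_1$.
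\end{itemize}

In cases (ii) and (iii), let $B^{(\pf)}$ be the totally definite algebra obtained from $B$ by changing the invariants at $\pf$ and at the split real place. The $G$-orbits of nodes correspond to the right ideal classes of an Eichler order of $B^{(\pf)}$ of reduced discriminant $\Df\Mf$. The stabilizer of a node is a quotient of the group $O_j^\times/O_F^\times$ attached to its class. In case (ii), the stabilizer of a line is a quotient of $O'^\times$ for an order $O'\subseteq B^{(\pf)}$ which is maximal at $\pf$, and it acts on the line through $O'^\times\to PGL_2(O_F/\pf)$.

We say that $X$ is \emph{neat} if $r=0$ and all these groups $O_j^\times/O_F^\times$ are trivial, for every $\pf|\Df\Mf$.

\subsection{The Hodge bundle}
The quotients $\Xc'/G$ glue to a normal projective model $\Xc$ of $X$ over $O_H$. We recall from \cite[Proposition 10.3.48]{Liu} that such a quotient is semi-stable. Smooth points map to smooth points. A node with stabilizer of order $w$ maps to a node of thickness $w$, unless its two branches are exchanged, in which case it maps to a smooth point. Let $\omega$ be the relative dualizing sheaf of $\Xc$.

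Following \cite[\S4]{YZ}, the Hodge bundle $\Lc$ is the $\Q$-line bundle on $\Xc$ obtained by descending the dualizing sheaves of the models $\Xc'$. It has degree $V$. We write $\Lh$ for $\Lc$ with the metric $\|dz\|=2\Im(z)$ coming from $\hf$. This metric is smooth on any cover without elliptic points, and intersection numbers involving it can be computed on such a cover.

Pull-back of differentials gives a canonical section $s$ of $\Lc-\omega$.

\begin{lemma}\label{LemmaRH}
Suppose that \eqref{Hyp} holds or that $X$ is neat. Then the divisor $R$ of $s$ is the closure in $\Xc$ of $\sum_i a_iQ_i$.
\end{lemma}
\begin{proof}
On the generic fibre this is the Riemann--Hurwitz formula. It remains to see that $\Xc'\to\Xc$ is unramified at the generic points of the special fibre. So we must show that an element $\gamma\in G$ acting trivially on a component of that fibre is the identity.

In cases (i) and (iii), such a $\gamma$ acts trivially on the special fibre of a connected component of the smooth model $\Xc'$, respectively $\Xc''$, over the strict henselization. The automorphism scheme of a smooth curve of genus at least $2$ is unramified. Hence $\gamma$ acts trivially on a component of the generic fibre, and $\gamma=1$.

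In case (ii), $\gamma$ fixes the nodes on the line, which settles the neat case. In general, if $\gamma\ne1$ then it is the image of a unit $u\notin F$ of $O'$ which is congruent modulo $\pf O'$ to an element of $O_F$. Thus $O_F[u]$ is not maximal at $\pf$. For $F\neq\Q$ this is excluded by Lemma \ref{LemmaTorsion} and \eqref{Hyp}. For $F=\Q$ it is excluded because $\Z[u]$ is the maximal order of $\Q(\sqrt{-1})$ or of $\Q(\sqrt{-3})$.
\end{proof}

\section{The Hodge bundle and the nodes}\label{SecFinite}

\subsection{The result}
Choose a number field $K\supseteq H$ over which the points $Q_i$ are rational, and let $\Yc$ be the minimal desingularization of $\Xc\otimes O_K$. It is regular and semi-stable, and its dualizing sheaf is the pull-back of $\omega$. Put
$$
\delta=\frac{1}{[K:\Q]}\sum_y\log\#k(y),
$$
where $y$ runs over the nodes of the fibres of $\Yc$. This number does not depend on $K$.

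\begin{proposition}\label{PropFinite}
We have
$$
\Lh^2+\delta=-V\left(\frac2n\cdot\frac{Z'}{Z}(-1)+1\right)+O(V^{1/3+\epsilon}),
$$
and the error term vanishes if $X$ is neat. Furthermore, $\Lh^2\ge V$ when $V$ is large enough.
\end{proposition}

We use the subscript $0$ for the objects attached to $X_0^\Df(1)$. The following is Theorem 1.1 of \cite{YuanHeights}, in our normalization.

\begin{theorem}[Yuan]\label{ThmYuan}
We have
$$
\Lh_0^2=\frac{2V_0}{n}\Bigg(-\frac{\zeta_F'}{\zeta_F}(-1)-\frac n2+\sum_{\pf|\Df}\frac{3q-1}{4(q-1)}\log q\Bigg).
$$
\end{theorem}

\subsection{Adding level structure}
Let $\pi:\Xc\to\Xc_0$ be the forgetful map.

\begin{lemma}\label{LemmaLevel}
We have
$$
\frac{\Lh^2}{V}=\frac{\Lh_0^2}{V_0}+\frac1n\sum_{\pf|\Mf}\frac{3q+1}{2(q+1)}\log q.
$$
Moreover, every algebraic point $P$ of $X$ satisfies $0\le h_{\Lh}(P)-h_{\Lh_0}(\pi P)\le\frac1n\log\Norm\Mf$.
\end{lemma}
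\begin{proof}
The bundles $\Lh$ and $\pi^*\Lh_0$ agree, with their metrics, away from the fibres at the primes $\pf|\Mf$. At such a prime we work on $\pi':\Xc'\to\Xc''$, one geometric component at a time. Let $\omega',\omega''$ be the dualizing sheaves, let $d=\deg\omega''$, and let $m$ be the number of nodes. Then $(q+1)d=\deg\omega'=2d+2m$, so
\begin{equation}\label{EqSS}
m=\frac{q-1}{2}\,d=\frac{q-1}{2(q+1)}\deg\omega'.
\end{equation}
The map $\pi'$ is \'etale on the generic fibre and at the generic point of $C_0$. Hence $\omega'=\pi'^*\omega''+bC_1$ for an integer $b$. Taking degrees on $C_0$ gives $d+m=d+bm$, so $b=1$. Since $C_1$ lies between $0$ and the whole fibre, the second assertion follows.

The contribution of $\pf$ to the difference of the self-intersections is
$$
2(\pi'^*\omega''\cdot C_1)+C_1^2=(2qd-m)\log q=\frac{3q+1}{2(q+1)}\,\deg\omega'\cdot\log q.
$$
Its ratio to the degree is unchanged on passing to the quotient by $G$. This proves the first assertion.
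\end{proof}

\subsection{Counting nodes}

\begin{proof}[Proof of Proposition \ref{PropFinite}]
For $\pf|\Df$ the dual graph of a geometric component of $\Xc'$ is $(q+1)$-regular, with Euler characteristic $-\frac12\deg\omega'$. So it has $\frac{q+1}{2(q-1)}\deg\omega'$ edges. For $\pf|\Mf$ the number of nodes is given by \eqref{EqSS}.

Dividing the number of nodes of $\Xc'$ by $\#G$ counts each orbit with weight $1/w$, where $w\ll1$ is the order of its stabilizer. In $\delta$ the orbit has weight $w$ or $0$ instead, and the weight is $1$ when $w=1$. By Proposition \ref{PropCount} for $B^{(\pf)}$, there are $\ll h_FV^{1/3+\epsilon}$ orbits with $w>1$. Since $[H:F]\ge h_F$ and $\log N\ll V^\epsilon$, we get
$$
\delta=\frac Vn\Bigg(\sum_{\pf|\Df}\frac{q+1}{2(q-1)}\log q+\sum_{\pf|\Mf}\frac{q-1}{2(q+1)}\log q\Bigg)+O(V^{1/3+\epsilon}),
$$
with no error in the neat case. We add the value of $\Lh^2$ given by Theorem \ref{ThmYuan} and Lemma \ref{LemmaLevel}. As
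$$
\frac{3q-1}{2(q-1)}+\frac{q+1}{2(q-1)}=\frac{2q}{q-1}\qquad\mbox{and}\qquad\frac{3q+1}{2(q+1)}+\frac{q-1}{2(q+1)}=\frac{2q}{q+1},
$$
the formula follows from \eqref{EqZ}. Finally, the same two results and \eqref{EqFE} give $\Lh^2/V\ge\frac1n\log(d_FN)-O(1)$, which tends to infinity with $V$.
\end{proof}

\section{Removing the elliptic points}\label{SecElliptic}

\subsection{A smooth metric}\label{SubMetric}
By Lemma \ref{LemmaThick}, the discs of radius $\rho/3$ about the elliptic points of $X_\sigma$ are disjoint, and the one about $Q_i$ is the quotient of a hyperbolic disc by a rotation of order $e_i$. For each of the $O(1)$ possible orders, we fix a smooth conformal metric on this quotient which is hyperbolic near the boundary. We use it on the discs and keep the hyperbolic metric elsewhere. This defines a smooth metric $\mu_\sigma$ on $X_\sigma$.

Let $\oh$ be $\omega$ with the norm $\|dw\|^2=4/\lambda$, where locally $\mu_\sigma=\lambda|dw|^2$. Outside the discs this is the norm of $\Lh$. If $X$ is neat then $\oh=\Lh$, by Lemma \ref{LemmaRH}. In this section we assume \eqref{Hyp} and we prove:

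\begin{proposition}\label{PropOmega}
We have $\oh^2=\Lh^2+O(V^{2/3+\epsilon})$.
\end{proposition}

\subsection{Heights of elliptic points}
We use two known results about points $P$ of $X_0^\Df(1)$. First, suppose that $F\ne\Q$, that $P$ has complex multiplication by the maximal order of a CM extension $E/F$ with character $\chi$, and that no prime dividing $\Df$ ramifies in $E$. Then Yuan and Zhang \cite{YZ} proved
\begin{equation}\label{EqYZ}
n\cdot h_{\Lh_0}(P)=-\frac{L'}{L}(0,\chi)+\frac12\log\frac{\Norm\Df}{\Norm\mathfrak{d}_{E/F}}.
\end{equation}
Secondly, suppose that $F=\Q$ and let $A_P$ be the abelian surface parametrized by $P$. The integral Kodaira--Spencer map \cite[Theorem 1.1]{YuanKS} gives
\begin{equation}\label{EqKS}
h_{\Lh_0}(P)=h(A_P)+O(\log D).
\end{equation}

\begin{lemma}\label{LemmaCM}
For each $i$ we have $h_{\Lh}(Q_i)=O(V^{1/3+\epsilon})$.
\end{lemma}
\begin{proof}
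By Lemma \ref{LemmaLevel} it suffices to bound the height of $P=\pi Q_i$. This point has complex multiplication by an order of $E=F(u)$ containing $O_F[u]$, with $u$ as in Lemma \ref{LemmaTorsion}. If $F=\Q$ then $A_P$ is the square of an elliptic curve of $j$-invariant $0$ or $1728$, and we conclude by \eqref{EqKS}.

Let $F\ne\Q$. By Lemma \ref{LemmaTorsion} and \eqref{Hyp}, the relative discriminant $\mathfrak{d}_{E/F}$ and the conductor $\ff$ of the order have bounded norm and are prime to $\Df$. Moving in the Bruhat--Tits trees at the primes $\pf|\ff$, we join $P$ to a point with maximal order by $O(1)$ steps. Each step replaces one of the two images of a point of $X_0^\Df(\pf)$ by the other. The Atkin--Lehner automorphism of $X_0^\Df(\pf)$ preserves the metrized Hodge bundle, so by Lemma \ref{LemmaLevel} each step changes the height by $O(1)$. Thus we may assume that \eqref{EqYZ} applies.

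The functional equation gives $-\frac{L'}{L}(0,\chi)=\frac{L'}{L}(1,\chi)+\log d_F+O(1)$. We have the standard bound $L'(1,\chi)\ll d_F^\epsilon$. Also $L(1,\chi)\gg d_F^{-1/2}$, by the class number formula and $h_E\ge h_F$. Hence the height is $O(d_F^{1/2+\epsilon}+\log N)$.
\end{proof}

\subsection{Proof of the comparison}

\begin{proof}[Proof of Proposition \ref{PropOmega}]
Put $\Rh=\Lh-\oh$, so that
$$
\oh^2=\Lh^2-2\,\Lh\cdot\Rh+\Rh^2.
$$
We work on $\Yc$, and we write $\mathscr{Q}_i$ for the section extending $Q_i$. By Lemma \ref{LemmaRH} the divisor of $s$ on $\Yc$ is $\sum_ia_i\mathscr{Q}_i+W$, where $W$ is effective and is contracted by $\Yc\to\Xc\otimes O_K$. In particular $\Lc$ and $\omega$ have degree $0$ on the components of $W$. The function $\log\|s\|$ vanishes outside the discs of Paragraph \ref{SubMetric}. On each disc, this function and both curvature forms depend only on $e_i$. Therefore
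\begin{equation}\label{EqLR}
\Lh\cdot\Rh=\sum_ia_i\,h_{\Lh}(Q_i)+O(r),\qquad \oh\cdot\Rh=\sum_ia_i\,h_{\oh}(Q_i)+O(r).
\end{equation}
By \eqref{EqElliptic} and Lemma \ref{LemmaCM} we get $\Lh\cdot\Rh=O(V^{2/3+\epsilon})$. It remains to bound $\Rh^2$ on both sides.

For the upper bound we use the Hodge index theorem \cite{Faltings,Hriljac}: a metrized $\Q$-line bundle of degree $0$ on the generic fibre has non-positive self-intersection. Some non-trivial combination of $\Lh$ and $\Rh$ has degree $0$, so their Gram matrix is not positive definite. Since $\Lh^2\ge V$ by Proposition \ref{PropFinite}, we obtain
$$
\Rh^2\le\frac{(\Lh\cdot\Rh)^2}{\Lh^2}\ll V^{1/3+\epsilon}.
$$

For the lower bound we restrict $\Rh$ to $\mathscr{Q}_i$. The divisor of $s$ is $a_i\mathscr{Q}_i$ plus an effective divisor that does not contain $\mathscr{Q}_i$, and the latter contributes non-negatively at the finite places. By adjunction, the restrictions of $\mathscr{O}(\mathscr{Q}_i)$ and of $-\omega$ to $\mathscr{Q}_i$ are isomorphic. Give $\mathscr{O}(\mathscr{Q}_i)$ the metric with $\|1\|=\|s\|^{1/a_i}$ near $Q_i$. Then the norm of this isomorphism at each infinite place depends only on $e_i$. Thus
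$$
h_{\Lh}(Q_i)-h_{\oh}(Q_i)=h_{\Rh}(Q_i)\ge-a_i\,h_{\oh}(Q_i)-O(1),
$$
that is, $h_{\oh}(Q_i)\le e_i\,h_{\Lh}(Q_i)+O(1)$. Now \eqref{EqLR} gives $\oh\cdot\Rh\le CV^{2/3+\epsilon}$, and so
$$
\Rh^2=\Lh\cdot\Rh-\oh\cdot\Rh\ge-CV^{2/3+\epsilon}.\qedhere
$$
\end{proof}

\section{The determinant of the Laplacian}\label{SecDet}

\subsection{The result}
Let $\Delta_\sigma$ be the Laplace--Beltrami operator of $(X_\sigma,\mu_\sigma)$ and let $\det'\Delta_\sigma$ be the regularized product of its non-zero eigenvalues. Put
$$
\beta=2\zeta'(-1)-\frac14+\frac12\log(2\pi).
$$
For a closed hyperbolic surface of genus $g$ with Selberg zeta function $S$, one knows \cite{Sarnak} that
\begin{equation}\label{EqSarnak}
\log{\det}'\Delta=(2g-2)\beta+\log S'(1),
\end{equation}
where the first summand is the contribution of the identity in the trace formula.

\begin{proposition}\label{PropDet}
There is $\eta>0$, depending only on $n$, such that $\av_\sigma\log\det'\Delta_\sigma=\beta V+O(V^{1-\eta})$.
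\end{proposition}

\subsection{Heat kernels}
By Lemma \ref{LemmaThick} and the construction of $\mu_\sigma$, the surfaces $(X_\sigma,\mu_\sigma)$ have uniformly bounded geometry. That is, the injectivity radius is $\gg1$, and the curvature $k$ and each of its derivatives are bounded in terms of $n$. Let $p_t(x)$ be the heat kernel on the diagonal, and let $p_t^\hf$ be that of the hyperbolic plane. We use the following standard consequences of bounded geometry (cf.\ \cite{CGT} and \cite[\S2]{LS}).
\begin{itemize}
\item[(a)] We have $p_t(x)=\frac{1}{4\pi t}+\frac{k(x)}{12\pi}+O(t)$ for $t\le1$, and $p_t(x)\ll1$ for $t\ge1$.
\item[(b)] If $L\ge1$ and the ball of radius $L$ about $x$ is isometric to a ball of $\hf$, then $p_t(x)=p_t^\hf+O(e^{-cL^2/t})$ for $0<t\le L$.
\end{itemize}

\begin{lemma}\label{LemmaGap}
The least non-zero eigenvalue of $\Delta_\sigma$ is $\gg1$.
\end{lemma}
\begin{proof}
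For the hyperbolic orbifold $\Gamma_\sigma\backslash\hf$ it is at least $3/16$, by the Jacquet--Langlands correspondence and \cite{GJ}. In a local coordinate of $X_\sigma$, the density of the hyperbolic area tends to infinity at an elliptic point. So the area measure of $\mu_\sigma$ is at most $C$ times the hyperbolic one. Hence $\min_{a\in\C}\int|f-a|^2$ grows by a factor of at most $C$ on passing to $\mu_\sigma$. The Dirichlet integral of $f$ is a conformal invariant, and the lemma follows.
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Proposition \ref{PropDet}]
For $L\ge2$ define
$$
\phi_L(x)=\int_0^1\left(p_t(x)-\frac1{4\pi t}-\frac{k(x)}{12\pi}\right)\frac{dt}t+\int_1^Lp_t(x)\frac{dt}t-\frac1{4\pi}+\frac{\gamma_0\,k(x)}{12\pi}.
$$
By (a) we have $\phi_L(x)\ll\log L$. Let $\theta(t)=\int p_t\,d\mu_\sigma$. The spectral zeta function is $\Gamma(z)^{-1}\int_0^\infty(\theta(t)-1)t^{z-1}dt$, and differentiating at $z=0$ gives
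$$
-\log{\det}'\Delta_\sigma=\int_{X_\sigma}\phi_L\,d\mu_\sigma-\gamma_0-\log L+\int_L^\infty(\theta(t)-1)\frac{dt}t.
$$
By Lemma \ref{LemmaGap} and (a), we have $\theta(t)-1\le e^{-c(t-1)}\theta(1)\ll Ve^{-ct}$ for $t\ge1$. So the last integral is $O(Ve^{-cL})$.

On $\hf$ the function $\phi_L$ is constant. Its limit as $L\to\infty$ is the contribution of the identity, per unit of area, to $-\log\det'\Delta$. By \eqref{EqSarnak} this limit is $-\beta/(2\pi)$. The convergence is exponentially fast, because $p_t^\hf\ll e^{-t/4}$ for $t\ge1$.

Call $x\in X_\sigma$ \emph{bad} if some non-trivial $\gamma\in\Gamma_\sigma$ moves a lift of $x$ by at most $4L$. If $x$ is not bad, its ball of radius $L$ avoids the discs of Paragraph \ref{SubMetric} and is isometric to a ball of $\hf$. Then (b) gives
$$
\phi_L(x)=-\frac{\beta}{2\pi}+O(e^{-cL}).
$$
If $\gamma$ moves some point by at most $4L$, every conjugate of $t(\gamma)$ is at most $e^{CL}$ in absolute value. Its rotation angle or translation length is $\gg1$, by Lemmas \ref{LemmaTorsion} and \ref{LemmaThick}. So the points that it moves by at most $4L$ lie within distance $CL$ of its fixed point or of its axis. Modulo the powers of $\gamma$, they form a set of area $\ll e^{CL}$. By Proposition \ref{PropCount} and the remarks after it, the set of bad points has area $\ll e^{CL}V^{1/2}$ on average over $\sigma$.

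The total area of $\mu_\sigma$ is $2\pi V+O(r)$. Therefore
$$
\av_\sigma\log{\det}'\Delta_\sigma=\beta V+O\left(Ve^{-cL}+e^{CL}V^{1/2}\right),
$$
and we take $L$ to be a small constant multiple of $\log V$.
\end{proof}

\section{Proof of the main results}\label{SecProofs}

\subsection{Riemann--Roch}
The arithmetic Riemann--Roch theorem of Deligne \cite{Deligne} and Gillet--Soul\'e \cite{GS} applies to any regular semi-stable arithmetic surface with smooth conformal metrics. With the conventions of Section \ref{SecNotation} and Paragraph \ref{SubMetric}, it reads
\begin{equation}\label{EqRR}
12\,h(J)=\oh^2+\delta-6\av_\sigma\log\frac{\det'\Delta_\sigma}{\mathrm{area}(\mu_\sigma)}+(g-1)\big(24\zeta'(-1)-1\big)-6\log(4\pi).
\end{equation}
Conventions vary in the literature, so let us check the constant. With any of them it is an affine function of $g$, and two cases determine it. For $\mathbb{P}^1_\Z$ with the metric of the unit sphere we have $\oh^2=2$ and $\log\det'\Delta=\frac12-4\zeta'(-1)$, and both sides of \eqref{EqRR} vanish. For $\C/(\Z+\tau\Z)$ with a flat metric, $\det'\Delta/\mathrm{area}$ is $\Im(\tau)$ times the fourth power of the absolute value of the Dedekind eta function. In this case \eqref{EqRR} is the classical formula for the height of a semi-stable elliptic curve.

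\subsection{Conclusion}
The constants cancel because of the identity
\begin{equation}\label{EqConstants}
-1-6\beta+\frac12\big(24\zeta'(-1)-1\big)=-3\log(2\pi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We insert Propositions \ref{PropFinite}, \ref{PropOmega} and \ref{PropDet} in \eqref{EqRR}, taking $\eta<1/3$. We have $\log\mathrm{area}(\mu_\sigma)\ll\log V$, and $g-1=V/2+O(V^{1/3+\epsilon})$ by \eqref{EqElliptic}. Using \eqref{EqConstants} we obtain
$$
12\,h(J)=-\frac{2V}{n}\cdot\frac{Z'}{Z}(-1)-3V\log(2\pi)+O(V^{1-\eta}).
$$
By \eqref{EqFE} and \eqref{EqZ} we have $\frac{Z'}{Z}(-1)\ll\log V$. So we may replace $V$ by $2g$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmQ} and Corollary \ref{CoroMain}]
Substitute \eqref{EqZ} in Theorem \ref{ThmMain}. For $F=\Q$ this gives Theorem \ref{ThmQ}. For the corollary we also use \eqref{EqFE} and the bound $\sum_{\pf|\Df\Mf}(\log q)/q\ll\log\log(3N)$.
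\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExact}]
When $X$ is neat, $V=2g-2$ and $\oh=\Lh$. The metrics $\mu_\sigma$ are hyperbolic, of area $4\pi(g-1)$, and Proposition \ref{PropFinite} has no error term. Hence \eqref{EqRR}, \eqref{EqSarnak} and \eqref{EqConstants} give
$$
12\,h(J)=-\frac{2V}{n}\cdot\frac{Z'}{Z}(-1)-3V\log(2\pi)-6\av_\sigma\log\frac{S_\sigma'(1)}{g-1}.\qedhere
$$
\end{proof}

\end{document}
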